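\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[aligntableaux=center]{ytableau}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spc}{sp}
\newcommand{\dbl}{\mathrlap{\nwarrow}{\nearrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\Cl}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\newcommand{\arr}[3]{\left(\begin{smallmatrix}#1\\#2\\#3\end{smallmatrix}\right)}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\mC}{\mathrm{C}}

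\title[A symplectic RSK correspondence for arrowed monotone triangles]{Vertically symmetric alternating sign matrices and plane partitions: a symplectic Robinson--Schensted--Knuth correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arrowed monotone triangles with bottom row $0,2,\ldots,2n-2$ are decorated vertically symmetric alternating sign matrices. Fischer and H\"ongesberg proved that they have the same $(n+3)$-parameter generating function as certain pairs consisting of a symplectic tableau and a totally symmetric self-complementary plane partition, and they asked for a bijection. We construct one. It preserves all $n+3$ statistics, runs in polynomial time, and uses neither signs nor the involution principle. The construction also applies to trapezoids with an arbitrary top row, where it gives a positive combinatorial rule for the expansion of the generating function into symplectic characters. Finally, it yields a refinement of the identity in which the second plane partition carries its own set of $n$ variables.
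\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (ASM) is a square matrix of $0$'s, $1$'s and $-1$'s in which all partial row and column sums are $0$ or $1$ and all complete row and column sums are $1$. Many identities relate ASMs to plane partitions, and most of them were proved by computation. To guide the search for bijections, Fischer and Schreier-Aigner \cite{FS23} introduced \emph{arrowed monotone triangles}. These are decorated ASMs with a monomial weight in $n+3$ variables.

Vertically symmetric ASMs of order $2n+1$ correspond to the bottom row $0,2,\ldots,2n-2$. For this bottom row, Fischer and H\"ongesberg \cite[Theorem~2.2]{FH22} showed that the generating function equals that of pairs $(P,Q)$ of plane partitions of the same shape, where $P$ is essentially a symplectic tableau and $Q$ encodes a totally symmetric self-complementary plane partition. Their proofs pass through an operator formula, an antisymmetrizer and several determinants. Because the result resembles the Cauchy identity, they posed two problems: to prove it by a correspondence of Robinson--Schensted--Knuth type, and to find a version with a multivariate weight on $Q$.

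In this paper we solve the first problem (Theorem~\ref{thm:main}). The bijection is a special case of one for trapezoids with any prescribed top row (Theorem~\ref{thm:trap}), which gives an expansion into symplectic characters with nonnegative coefficients for all of these trapezoids. It also gives an answer to the second problem (Corollary~\ref{cor:two}), although the new statistics on the triangles are computed by the algorithm and not by a closed formula.

As far as we know, earlier bijections concern either degenerations of the weights or a bounded number of statistics. If one of the two single arrows is forbidden, the underlying six-vertex model becomes a five-vertex model for symmetric Grothendieck polynomials. Their Schur expansion \cite{Len00} is explained by Buch's uncrowding map \cite{Buc02} and by the crystal of Monical, Pechenik and Scrimshaw \cite{MPS21}; both were recently transferred to the lattice model \cite{JNS26}, see also \cite{Shi26}. If the double arrow is forbidden, the model is free-fermionic, and bijections in that setting were given by Hamel and King \cite{HK07}. For undecorated ASMs, there are the bijections of Fischer and Konvalinka \cite{FK20}, which use a form of the involution principle, and a bijection with descending plane partitions proposed in the preprint \cite{Sch26}. The analogue of the identity for ASMs without symmetry is due to Aigner and Fischer \cite{AF22}.

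We now describe the method. We encode a triangle as an array of letters and define raising operators that act on two adjacent rows, together with one operator that acts on the last row. The place where an operator acts is found by the bracketing rule of Lascoux and Sch\"utzenberger \cite{LS81}. We apply the operators in a fixed order, each as often as possible. The final triangle is $Q$ in disguise, and the numbers of applications give $P$. The order of the operators and the passage from these numbers to a symplectic pattern are taken from Littelmann's description of string parameters in type $C$ \cite{Lit98}. However, we have no crystal at our disposal to which that theory could be applied. We therefore prove the necessary inequalities directly, by means of a last passage statistic on three rows in the spirit of Greene \cite{Gre74} and of Biane, Bougerol and O'Connell \cite{BBO05}. The new ingredients are the operators themselves, including a nonlocal \emph{twist} that is needed only when all three arrows interact, and a matching correction of the last passage statistic. The proofs of Theorems~\ref{thm:main} and~\ref{thm:trap} use no earlier results.

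\section{Main results}\label{sec:main}

A \emph{monotone triangle} with $n$ rows is an array of integers $(m_{i,j})_{1\le j\le i\le n}$ with $m_{i+1,j}\le m_{i,j}\le m_{i+1,j+1}$ and $m_{i,j}<m_{i,j+1}$. We call $m_{i-1,j-1}$ the $\nwarrow$-neighbor and $m_{i-1,j}$ the $\nearrow$-neighbor of $m_{i,j}$, if they exist. \emph{Throughout, the bottom row is $0,2,\ldots,2n-2$.}

\begin{definition}[\cite{FS23}]
An \emph{arrowed monotone triangle} is a monotone triangle with one of the decorations $\nwarrow$, $\nearrow$, $\dbl$ on each entry, such that an entry equal to its $\nwarrow$-neighbor carries $\nearrow$ and an entry equal to its $\nearrow$-neighbor carries $\nwarrow$. If $\Sigma_i$ is the sum of the entries in row $i$ and $\Sigma_0=0$, its weight is
\begin{equation}\label{eq:weight}
W(T)=u^{\#\nearrow}\,v^{\#\nwarrow}\,w^{\#\dbl}\prod_{i}X_i^{\Sigma_i-\Sigma_{i-1}+(\#\nearrow\text{ in row }i)-(\#\nwarrow\text{ in row }i)}.
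\end{equation}
\end{definition}

We consider fillings of Young diagrams with $r$ rows, some of which may be empty, by positive integers. Let $\mathcal P_r$ be the set of fillings that decrease weakly along rows and strictly down columns, and have entries at most $2i$ in the $i$-th row from the bottom. Let $\mathcal Q_r$ be the set of fillings that decrease strictly along rows and weakly down columns, and have entries at most $i$ in the $i$-th row from the bottom. For $P\in\mathcal P_r$, put
\[
W(P)=\prod_{i=1}^r(uX_i)^{\#\text{ of }2i-1\text{ in }P}\,(vX_i^{-1})^{\#\text{ of }2i\text{ in }P},
\]
and let $\spc_\lambda$ be the sum of $W(P)$ over all $P\in\mathcal P_r$ of shape $\lambda$. Replacing each entry $p$ by $2r+1-p$ gives King's symplectic tableaux \cite{Kin76}, so $\spc_\lambda$ is a symplectic character, made homogeneous by $u$ and $v$. The elements of $\mathcal Q_n$ correspond to totally symmetric self-complementary plane partitions in a cube of side $2n+2$, see \cite[Section~2]{FH22}.

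\begin{theorem}\label{thm:main}
For every $n\ge1$, the algorithm of Sections~\ref{sec:trap} and~\ref{sec:triangle} is a bijection $T\mapsto(P,Q)$ from arrowed monotone triangles with bottom row $0,2,\ldots,2n-2$ to pairs $(P,Q)\in\mathcal P_n\times\mathcal Q_n$ of the same shape $\lambda$, and
\[
W(T)=w^{\binom{n+1}{2}-|\lambda|}\,W(P)\prod_{i=1}^nX_i^{n-1}.
\]
The algorithm and its inverse each consist of at most $2n^3$ steps, every one of which transforms an arrowed monotone triangle into another one with the same bottom row.
\end{theorem}

Summing over $T$ gives \cite[Theorem~2.2]{FH22}. For example, the bijection sends
\begin{equation}\label{eq:example}
T=\begin{array}{ccccc}
&&{}^{\nwarrow}2&&\\
&{}^{\nwarrow}1&&{}^{\nwarrow}3^{\nearrow}&\\
{}^{\nwarrow}0&&2^{\nearrow}&&{}^{\nwarrow}4
\end{array}
\qquad\text{to}\qquad
P=\ytableaushort{642,43}\,,\quad Q=\ytableaushort{321,21}\,,
\end{equation}
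and both sides have weight $uv^4wX_1X_2X_3$.

For the second result, let $1\le r\le n$ and let $\kappa$ be a strictly increasing sequence of $n-r$ integers. An \emph{arrowed monotone trapezoid} with top row $\kappa$ consists of $r$ decorated rows of lengths $n-r+1,\ldots,n$ below the undecorated row $\kappa$, subject to the same conditions as in a triangle. We number the decorated rows $1,\ldots,r$ and define the weight by \eqref{eq:weight}, with $\Sigma_0$ the sum of $\kappa$. Triangles are the case $r=n$.

The \emph{array} of a trapezoid has rows $1,\ldots,r$ and positions $0,\ldots,2n-2$. Let $e$ be an entry in row $i$ and let $e'$ be its $\nwarrow$-neighbor, with $e'=-1$ if there is none. If $e>e'$, we write $+$ in the positions $e'+1,\ldots,e-1$ of row $i$, and in position $e$ we write $+$, $\circ$ or $-$ according as $e$ carries $\nearrow$, $\dbl$ or $\nwarrow$. All other positions are empty and are shown as dots. The triangle in \eqref{eq:example} has the array
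\[
\begin{pmatrix}+&+&-&\cdot&\cdot\\ +&-&\cdot&\circ&\cdot\\ -&\cdot&+&\cdot&-\end{pmatrix}.
\]
Let $S_i(j)$ be the number of $+$'s minus the number of $-$'s in row $i$ in positions $\ge j$. Let $\eta^i_j$ be $1$ if position $j$ of row $i$ is occupied by a letter and $0$ otherwise. We add an empty row $r+1$.

\begin{definition}\label{def:dominant}
A trapezoid is \emph{dominant} if $S_i(j)\ge S_{i+1}(j)+\eta_j^i\eta_j^{i+1}$ for all $1\le i\le r$ and all $j$. Its \emph{shape} is then the partition $\lambda$ with $\lambda_i=S_i(0)-(r-i)$.
\end{definition}

\begin{theorem}\label{thm:trap}
Fix a top row $\kappa$. There is an explicit bijection $T\mapsto(P,H)$ from arrowed monotone trapezoids with top row $\kappa$ to pairs consisting of $P\in\mathcal P_r$ and a dominant trapezoid $H$ with top row $\kappa$, both of the same shape $\lambda$, such that
\[
W(T)=\frac{W(H)}{\prod_{i=1}^r(uX_i)^{\lambda_i}}\,W(P).
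\]
In particular, the generating function of these trapezoids is
\[
\prod_{i=1}^rX_i^{n-1}\sum_{H\text{ dominant}}u^{\#\nearrow(H)-|\lambda(H)|}\,v^{\#\nwarrow(H)}\,w^{\#\dbl(H)}\,\spc_{\lambda(H)}.
\]
\end{theorem}

For instance, let $n=2$ and $\kappa=(1)$. The dominant arrays are $(+\cdot+)$, $(+\cdot\circ)$, $(\circ\cdot+)$, $(\circ\cdot\circ)$ and $(-\cdot+)$, and indeed
\[
X_1(uX_1+w+vX_1^{-1})^2=X_1(\spc_{(2)}+2w\spc_{(1)}+w^2+uv).
\]

We return to triangles. The algorithm moves the double arrows of $T$ but never creates or removes one. Let $d_j(T)$ be the number of those that end in the $j$-th $\nearrow$-diagonal $m_{j,j},\ldots,m_{n,j}$ of the dominant triangle $H$. These statistics split the parameter $w$ into $n$ parameters.

\begin{cor}\label{cor:two}
With $x_i=uX_i$ and $\bar x_i=vX_i^{-1}$, we have
\begin{align*}
\prod_{i=1}^nX_i^{1-n}\sum_{T}W(T)\big|_{w=1}\prod_{j=1}^nw_j^{d_j(T)}
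&=\sum_{(P,Q)}W(P)\prod_{j=1}^nw_j^{\,n+1-j-\#\text{ of }j\text{ in }Q}\\
&=\frac{\det_{1\le i,j\le n}\left(\prod_{k=1}^jx_i(x_i+w_k)-\prod_{k=1}^j\bar x_i(\bar x_i+w_k)\right)}{\det_{1\le i,j\le n}\left(x_i^j-\bar x_i^j\right)}.
\end{align*}
\end{cor}

Putting $w_j=w/Y_j$ and multiplying by $\prod_jY_j^{n+1-j}$ equips $Q$ with the weight $\prod_jY_j^{\#\text{ of }j\text{ in }Q}$, as in the Cauchy identity. For $v=0$, the determinant is of the kind that occurs for the row-refined Grothendieck polynomials of \cite{CP21}.

\begin{remark}
One cannot obtain such a refinement by weighting each double arrow according to its place in $T$. Let $n=2$, write $z_i=x_i+\bar x_i$, and use the weights $w_{\mathrm t},w_{\mathrm l},w_{\mathrm r}$ for the top, left and right entry. Up to the factor $X_1X_2$, the generating function is
\[
(z_1+w_{\mathrm t})\big(\bar x_1(z_2+w_{\mathrm r})+(z_2+w_{\mathrm l})(z_2+w_{\mathrm r})+x_1(z_2+w_{\mathrm l})\big).
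\]
A combination of symplectic characters is a symmetric polynomial in $z_1,z_2$, and this forces $w_{\mathrm t}=w_{\mathrm l}=w_{\mathrm r}$. We do not know a formula for $d_j(T)$ that avoids the algorithm. Note also that Theorem~\ref{thm:main} concerns decorated objects: the passage to the plain enumeration of vertically symmetric ASMs requires $w=-1$ and hence signs.
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec:rows} describes the arrays by local rules, and Section~\ref{sec:ops} defines the operators on two rows. Section~\ref{sec:three} determines how they interact with a third row, which is the main part of the work. Theorem~\ref{thm:trap} is proved in Section~\ref{sec:trap}. In Section~\ref{sec:triangle} we identify the dominant triangles with $\mathcal Q_n$ and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:two}.

\section{The local rules for arrays}\label{sec:rows}

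Put $N=2n-2$. A \emph{row} is a word $\rho_0\ldots\rho_N$ in the symbols $+,\circ,-,\cdot$ together with two $0/1$-words, its \emph{top} $t_0\ldots t_N$ and its \emph{bottom} $b_0\ldots b_N$. Let $\eta_j\in\{0,1\}$ indicate whether position $j$ is occupied, with $\eta_{N+1}=0$. We require that
\[
\eta_j+t_j=\eta_{j+1}+b_j\qquad(0\le j\le N),
\]
and that for $\eta_j=\eta_{j+1}=1$ the letter $\rho_j$ is $+$ if $t_j=0$ and $-$ if $t_j=1$. A letter followed by an empty position is a \emph{head}. Heads can be changed freely, and every $\circ$ is a head. The following consequences of the definition are used repeatedly.
\begin{enumerate}
\item[(R1)] If $b_j=0$, then position $j$ is empty or holds a $+$ that is not a head.
\item[(R2)] If $b_j=1$ and $\eta_{j+1}=1$, then $\rho_j=-$.
\item[(R3)] If $t_j=1$, then position $j$ is empty or holds a $-$ that is not a head.
\item[(R4)] If $t_j=0$ and $\eta_{j+1}=1$, then $\rho_j=+$.
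\end{enumerate}
Two rows are \emph{consecutive} if the bottom of the first is the top of the second.

In row $i$ of the array of a trapezoid, let $t$ and $b$ be the indicator words of the entries in rows $i-1$ and $i$. Given $\eta_0=1$, the equation above says that these two sets of entries interlace. The heads are the entries that differ from their upper neighbors, a $-$ that is not a head is an entry equal to its $\nearrow$-neighbor, and an empty position with $b_j=1$ is an entry equal to its $\nwarrow$-neighbor. Thus \emph{trapezoids are the same as sequences of $r$ consecutive rows, all occupied in position $0$, with top $\kappa$ and bottom $1010\ldots01$.} This is the usual six-vertex encoding, with three versions of one of the vertices.

Give $\nearrow,\dbl,\nwarrow$ the values $1,0,-1$. An entry $e$ with $\nwarrow$-neighbor $e'$ contributes $e-e'-1$ plus the value of its decoration to $S_i(0)$, also if $e=e'$. Summing over the $n-r+i$ entries of row $i$ shows that the exponent of $X_i$ in $W(T)$ is $n-1+\wt_i(T)$, where
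\begin{equation}\label{eq:wt}
\wt_i(T)=S_i(0)-(r-i).
\end{equation}

The \emph{profile} of two consecutive rows is the function
\[
E(j)=S_{\mathrm{lower}}(j)-S_{\mathrm{upper}}(j)+\eta_j^{\mathrm{upper}}\eta_j^{\mathrm{lower}}\qquad(0\le j\le N+1).
\]
Note that $E(N+1)=0$. The \emph{mirror image} of a sequence of consecutive rows is obtained by turning it upside down, exchanging $+$ and $-$, and exchanging $0$ and $1$ in all tops and bottoms. It is again a sequence of consecutive rows, and two rows have the same profile as their mirror image.

A \emph{strip} is a pair of consecutive rows that are both occupied in position $0$. From now on, $t$ denotes the top of its upper row and $b$ the bottom of its lower row. \emph{Cell} $j$ of the strip is the pair of symbols in position $j$. It is \emph{empty}, \emph{high}, \emph{low} or \emph{double} if no row, only the upper row, only the lower row or both rows are occupied. Cell $N+1$ is empty. The rules for a row translate into Table~\ref{tab:cells}: a sequence of cells that starts with a double cell is a strip with top $t$ and bottom $b$ if and only if it agrees with the table for every $j$.

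\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cccc}
&\multicolumn{4}{c}{cell $j+1$}\\
cell $j$&empty&high&low&double\\\hline
empty&$t_j=b_j$&$10$&$10$&impossible\\
high&any, $01$&$+$, $00$ or $-$, $11$&any, $00$&$-$, $10$\\
low&any, $01$&any, $11$&$+$, $00$ or $-$, $11$&$+$, $10$\\
double&impossible&$\cl{+}{\text{any}}$, $01$&$\cl{\text{any}}{-}$, $01$&$\cl++$, $00$ or $\cl--$, $11$
\end{tabular}
\medskip
\caption{The possible letters in cell $j$, each followed by $t_jb_j$.}
\label{tab:cells}
\end{table}

The table shows that $|E(j+1)-E(j)|\le1$. We call cell $j$ a \emph{rise} if $E(j+1)=E(j)+1$ and a \emph{fall} if $E(j+1)=E(j)-1$. Then
\begin{itemize}
\item the rises are the cells $\cl+\cdot$, $\cl\cdot-$, $\cl+-$;
\item the falls are the cells $\cl-\cdot$, $\cl\cdot+$, $\cl--$, $\cl++$ that are not followed by a double cell;
\item any other cell that is not followed by a double cell is empty or contains $\circ$.
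\end{itemize}
We put $\eps=\max E$ and $\varphi=\eps-E(0)$.

\section{The operators on two rows}\label{sec:ops}

Consider a strip with $\varphi>0$, and let $s+1$ be the first place where $E$ attains its maximum. We call cell $s$ the \emph{selected cell}. It is a rise, cell $s-1$ is not a fall, and cell $s+1$ is not a rise. We change the strip by one of the following moves, in which $z$ is a symbol that stays unchanged:
\begin{align*}
\mA&:\ \Cl{+}{\cdot}\to\Cl{\cdot}{+},&
\mA^*&:\ \Cl{\cdot}{-}\to\Cl{-}{\cdot},\\
\mB_y&:\ \Cl{+&y}{z&\cdot}\to\Cl{y&\cdot}{z&+}\quad(y\in\{-,\circ\}),&
\mB^*_y&:\ \Cl{z&\cdot}{-&y}\to\Cl{z&-}{y&\cdot}\quad(y\in\{+,\circ\}),\\
\mC&:\ \Cl{z&+}{\circ&\cdot}\to\Cl{z&\circ}{+&\cdot},&
\mC^*&:\ \Cl{\circ&\cdot}{z&-}\to\Cl{-&\cdot}{z&\circ}.
\end{align*}
The starred moves are the mirror images of the others. If cell $s$ contains a letter that is not a head, we apply $\mB_y$ or $\mB_y^*$ to the cells $s,s+1$; exactly one of these moves fits. Otherwise cell $s$ is high or low and its letter is a head. In this case we apply $\mC$ or $\mC^*$ to the cells $s-1,s$ if one of them fits, and $\mA$ or $\mA^*$ to cell $s$ if not. Call the resulting map $g$. We put
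\[
s'=\begin{cases}s+1&\text{for }\mB_\circ,\ \mB_\circ^*,\\ s-1&\text{for }\mC,\ \mC^*,\\ s&\text{otherwise,}\end{cases}
\]
and we use primes for quantities after the move.

\begin{lemma}\label{lem:g}
For fixed top and bottom, $g$ is a bijection from the strips with $\varphi>0$ to the strips with $\eps>0$. It decreases $S_{\mathrm{upper}}(0)$ by $1$, increases $S_{\mathrm{lower}}(0)$ by $1$, and preserves the number of $\circ$'s. Moreover,
\begin{equation}\label{eq:newprofile}
E'(j)=E(j)+2\quad\text{for }j\le\min(s,s'),\qquad E'(j)=E(j)\quad\text{for }j>\max(s,s'),
\end{equation}
and $s'$ is the last place where $E'$ attains its maximum $\eps+1$.
\end{lemma}

\begin{proof}
We first check that the result is a strip with the same top and bottom. By symmetry it suffices to treat the unstarred moves. Move $\mC$ only changes two heads. For $\mB_y$, Table~\ref{tab:cells} shows that the two new cells fit together. It also shows that, for each value of $t_{s+1}b_{s+1}$, a cell that may follow $\cl y\cdot$ may follow $\cl\cdot+$. For $\mA$, the next cell is empty or low, so it may follow $\cl\cdot+$. The preceding cell is not a fall. It has no upper $\circ$ because the upper row is occupied in position $s$, and no lower $\circ$ because $\mC$ does not apply. It is therefore empty or a rise, and such a cell may be followed by a high cell or a low cell with the same value of $t_{s-1}b_{s-1}$.

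In all cases the rise in cell $s$ is replaced by a fall in cell $s'$, and if $s'\ne s$, the other changed cell contains a $\circ$ both before and after the move. The sequence of rises and falls is otherwise unchanged. Since $E\le\eps-1$ on $[0,s]$ and $E(s+1)=\eps$, this gives the assertions about $E'$. The assertions about the letters are clear.

Now take any strip with $\eps>0$ and let $s'$ be the last place where its profile is maximal. Then cell $s'$ is a fall, cell $s'-1$ is not a fall, and cell $s'+1$ is not a rise. By symmetry we may assume that cell $s'$ is $\cl\cdot+$ or $\cl++$. There is exactly one move that can have produced this fall:
\begin{itemize}
\item If cell $s'+1$ is high, then its letter is $-$ or $\circ$, and the move is $\mB_+^*$ or $\mC$, respectively.
\item Otherwise cell $s'$ is low and is followed by an empty or a low cell. The move is $\mB_\circ$ if cell $s'-1$ has an upper $\circ$. If not, then cell $s'-1$ is empty or a rise, and the move is $\mA$.
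\end{itemize}
By Table~\ref{tab:cells}, undoing this move gives a strip. By \eqref{eq:newprofile} its selected cell is the rise just created, and the rule defining $g$ chooses the move that was undone.
\end{proof}

The map $g$ does not yet interact correctly with a third row, so we modify it. A \emph{twist pattern} in a strip with $\varphi>0$ is a segment
\begin{equation}\label{eq:pattern}
\Cl{z&+&\cdots&+&\cdot}{c&\cdot&\cdots&\cdot&c'},\qquad\{c,c'\}=\{-,\circ\},
\end{equation}
with at least one cell $\cl+\cdot$ in the middle, such that $c'$ is a head and the selected cell is the last rise of the segment. The middle cells form the \emph{run} of the pattern. The selected cell determines the pattern, so there is at most one. The \emph{twist} $\tau$ exchanges $c$ and $c'$ if there is a pattern and does nothing otherwise.

Both $c$ and $c'$ are heads, so $\tau$ produces a strip. If the pattern occupies the cells $l,\ldots,m$, the profile changes only on $[l+1,m]$. Before and after the exchange, it increases weakly from $E(l)<\eps$ to $E(m+1)=\eps$. Hence the segment is again a twist pattern, and $\tau$ is an involution that preserves $\eps$, $\varphi$ and the letters in each row.

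\begin{definition}
The \emph{lowering operator} is $f=g\circ\tau$, and the \emph{raising operator} is $e=f^{-1}$. The operators $f^*$ and $e^*$ are obtained by taking the mirror image, applying $f$ or $e$, and taking the mirror image again.
\end{definition}

Both $f$ and $f^*$ increase $\eps$ by $1$ and decrease $\varphi$ by $1$. Thus the raising operators can be applied exactly $\eps$ times and the lowering operators exactly $\varphi$ times.

\section{A statistic on three rows}\label{sec:three}

Consider three consecutive rows. Let $F$ be the profile of the upper two and $G$ the profile of the lower two. A \emph{bridge} is a nonempty interval of positions in which the middle row is empty and both outer rows have $+$, such that the middle row has $\circ$ just before the interval and is occupied just after it. The position of this $\circ$ is the \emph{anchor} of the bridge. The sum $F+G$ is constant on a bridge, and we define the \emph{value} of the bridge as this constant plus $1$. For $j$ in a bridge we have $F(j+1)\ge F(j)+1$, and hence
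\begin{equation}\label{eq:bridge}
\text{value}=F(j)+G(j)+1\le F(j+1)+G(j).
\end{equation}
Let $M$ be the maximum of the numbers $F(p)+G(q)$ with $0\le p\le q\le N+1$ and of the values of all bridges. Then
\begin{equation}\label{eq:bounds}
\max F\le M\le\max F+\max G.
\end{equation}

\begin{prop}\label{prop:three}
Consider three consecutive rows.
\begin{enumerate}
\item[(a)] If the lower two rows form a strip, then applying $f$ to them preserves $M$.
\item[(b)] If the upper two rows form a strip, then applying $f$ to them preserves $\gamma=M-\max F$ and replaces $\max G$ by $\max(\gamma,\max G-1)$.
\end{enumerate}
\end{prop}

In both proofs, $E$, $\eps$, $s$, $s'$, $t$, $b$ and the words ``upper'', ``lower'' and ``cell'' refer to the strip. The remaining row is called the \emph{extra row}, and $\theta_j\in\{0,1\}$ indicates whether it is occupied in position $j$. The extra row is arbitrary; in particular, it may be empty.

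\subsection{Proof of Proposition~\ref{prop:three}(a)}
Here $G=E$. Put $D=S_{\mathrm{upper}}-S_{\mathrm{extra}}$, so that $F(j)=D(j)+\theta_j\eta_j^{\mathrm{upper}}$, and put
\[
K(p)=F(p)+\max_{q\ge p}E(q).
\]
Then $M$ is the maximum of $K$ and the values of the bridges. We will use that
\begin{equation}\label{eq:left}
F(j-1)=D(j)+1
\end{equation}
in each of the following situations:
\begin{enumerate}
\item[(i)] the upper letter of cell $j-1$ is $+$;
\item[(ii)] $\theta_j=1$, cell $j$ is not empty, and cell $j-1$ is empty or a rise.
\end{enumerate}
In (i) we have $t_{j-1}=0$, so by (R1) the extra row has $+$ or nothing in position $j-1$, and both possibilities give \eqref{eq:left}. In the cases of (ii) not covered by (i), cell $j-1$ is empty or $\cl\cdot-$. Then $t_{j-1}=1$ by Table~\ref{tab:cells}, and the extra row has $-$ in position $j-1$ by (R2). This again gives \eqref{eq:left}.

\medskip
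\noindent\textbf{The twist.}
The twist changes neither $F$ nor any of the numbers $\max_{q\ge p}E(q)$, so it preserves $K$. It preserves the upper row and the $+$'s of the lower row, hence the set of bridges. No bridge meets the pattern \eqref{eq:pattern}, so their values are preserved as well. It remains to show that $g$ preserves $M$.

\medskip
\noindent\textbf{The function $K$.}
To the left of the changed cells, $F$ decreases by $1$ and $\max_{q\ge p}E(q)$ increases from $\eps$ to $\eps+1$. To the right, neither changes. Inspecting the moves, we find that $K'(p)=K(p)$ except possibly at the one place $p$ listed here; for $\mC^*$ there is no exception.
\[
\begin{array}{c|cccccc}
\text{move}&\mA&\mA^*&\mB_-,\ \mB_\circ&\mB^*_+&\mB^*_\circ&\mC\\\hline
p&s&s&s+1&s+1&s+1&s\\
K'(p)-K(p)&-\theta_s&\theta_s&1-\theta_{s+1}&\theta_{s+1}-1&\theta_{s+1}&-1
\end{array}
\]
Suppose that the difference is not zero. We show that the larger of $K(p)$ and $K'(p)$ is at most $\min(M,M')$.

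For $\mA$, $\mA^*$, $\mB_-$, $\mB_\circ$ and $\mB^*_\circ$, the larger number is $D(p)+1+\eps$. By \eqref{eq:left} it equals $K(p-1)=K'(p-1)$. Here we use (i) for $\mB_-$ and $\mB_\circ$, and (ii) for the other three moves; recall from the proof of Lemma~\ref{lem:g} that for $\mA$ and $\mA^*$, cell $s-1$ is empty or a rise.

For $\mB_+^*$ and $\mC$, put $j=s'$, so that $p=j+1$. The larger number is
\begin{equation}\label{eq:lost}
K(j+1)=F'(j+1)+\eps+1.
\end{equation}
We now argue in the new strip, where cell $j$ is $\cl++$ or $\cl\cdot+$ and cell $j+1$ is high. Since $K'(i)=F'(i)+\eps+1$ for $i\le j$, it suffices to find $i\le j$ with $F'(i)\ge F'(j+1)$, or a bridge with value \eqref{eq:lost}. If cell $j$ is $\cl++$, then $i=j$ works by (i). Otherwise $t_j=1$. If $\theta_{j+1}=1$, the extra row has $-$ in position $j$ by (R2), and $i=j$ works. If $\theta_{j+1}=0$, then $i=j$ works unless the extra row has $+$ in position $j$, in which case $F'(j)=D'(j)=F'(j+1)-1$. Cell $j-1$ is not a fall. If it is empty or a rise, then $i=j-1$ works by (ii). If not, it has an upper $\circ$, and $\{j\}$ is a bridge with value $F'(j)+E'(j)+1$, which equals \eqref{eq:lost}.

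We conclude that $\max K\le M'$ and $\max K'\le M$.

\medskip
\noindent\textbf{The bridges.}
By \eqref{eq:bridge}, a bridge with anchor $l$ has value at most $K(l+2)$ if $E$ attains its maximum at some place $\ge l+2$. This disposes of old bridges with $l\le s-1$ and, in the same way, of new bridges with $l\le s'-2$. Bridges whose anchor lies to the right of all changed cells occur before and after the move with the same value. Looking at where the moves can have an upper $\circ$, we are left with three cases.
\begin{itemize}
\item A new bridge with anchor $j-1$ for $\mB_+^*$ or $\mC$, where $j=s'$. This bridge is $\{j\}$. Since $t_j=1$, the $+$ of the extra row in position $j$ is a head. So, as above, the value is \eqref{eq:lost}, which is at most $M$.
\item A new bridge with anchor $s$ for $\mC$. Its value is $D(s+1)+\eps+1$, which equals $K(s)$ by (i).
\item An old bridge with anchor $s+1$ or a new bridge with anchor $s$ for $\mB_\circ$. Here $t_{s+1}=0$, and the upper row is empty in position $s+2$. If the extra row has $+$ in position $s+1$, the old bridge exists if and only if the new one does, and both have the value $F(s+2)+E(s+2)+1$. Otherwise the extra row is empty in position $s+1$ by (R1). Then there is no such new bridge, and the old one has value $D(s+1)+\eps+1=K(s)=K'(s)$ by (i).
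\end{itemize}
Therefore $M'=M$. \qed

\subsection{Proof of Proposition~\ref{prop:three}(b)}
Now $F=E$. Put $D=S_{\mathrm{extra}}-S_{\mathrm{lower}}$, so that $G(j)=D(j)+\theta_j\eta_j^{\mathrm{lower}}$, and put
\[
L(q)=\max_{p\le q}E(p)+G(q).
\]
Let $T$ be the given strip and $U=\tau(T)$. Let $\mathcal B$ be the set of bridges of $U$, with one modification: if $U\ne T$, the run of the twist pattern belongs to $\mathcal B$ if and only if it is a bridge of $T$. The sum $E+G$ on the run is the same for $T$ and $U$, so its value is unambiguous. Let $M_0$ be the maximum of the function $L$ of $U$ and the values of the members of $\mathcal B$.

\medskip
\noindent\textbf{The twist.}
We claim that $M_0=M(T)$, and that $\max(\gamma,\max G-1)$ is the same for $T$ and $U$, where $\gamma=M(T)-\eps$. Assume that $U\neq T$, and let the pattern occupy the cells $l,\ldots,m$. Outside $I=[l+1,m]$, the functions $E$ and $G$ are the same in both versions of the pattern. On $I$, the version with $c=\circ$ has $E$ smaller by $1$ and $G$ larger by $1$. In both versions,
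\begin{equation}\label{eq:inside}
G(q)\le\max\big(G(l),\,G(m+1)+1\big)\qquad\text{for }q\in I.
\end{equation}
It is enough to check this for $c=\circ$. As $b_l=1$, the extra row has $-$ or nothing in position $l$ by (R3), so $G(l)=D(l+1)$. We have $b_j=0$ for $l<j<m$. If $\theta_q=1$, then by (R4) the extra row has $+$ in the positions $l+1,\ldots,q-1$. Hence $D(q)=G(l)-(q-l-1)$. The lower row is occupied in position $q$ only for $q=m\ge l+2$, so $G(q)\le G(l)$. If $\theta_q=0$, then by (R4) the extra row is empty in the positions $q,\ldots,m$. Hence $G(q)=D(m+1)+1\le G(m+1)+1$. This proves \eqref{eq:inside}.

A sum $E(p)+G(q)$ with $p\le q$ differs in the two versions only if exactly one of $p,q$ lies in $I$. If $p\in I$, the sum is at most $E(m+1)+G(q)$, because $E(m+1)=\eps$. If $q\in I$, then $E(p)\le\eps-1$, and by \eqref{eq:inside} the sum is at most $E(p)+G(l)$ or at most $E(m+1)+G(m+1)$. Thus $\max L$ is the same for $T$ and $U$. Apart from the run, $T$ and $U$ have the same bridges with the same values, except possibly for a bridge with anchor $m$, whose value is at most $L(m+1)$ by \eqref{eq:bridge}. So $M_0=M(T)$. Finally $\gamma\ge G(m+1)$, so by \eqref{eq:inside} the places in $I$ are irrelevant for $\max(\gamma,\max G-1)$. This proves the claim.

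From now on, unprimed quantities refer to $U$ and primed ones to $g(U)=f(T)$. We have to show that $M'=M_0+1$ and $\max G'=\max(\gamma,\max G-1)$.

\medskip
\noindent\textbf{An inequality for the moves $\mA$ and $\mC$.}
For these two moves we show that
\begin{equation}\label{eq:key}
\eps+G(s)\le M_0.
\end{equation}
Cell $s$ is high and its letter $+$ is a head. If the extra row does not have $+$ in position $s$, then $G(s)\le G(s+1)$, and \eqref{eq:key} follows from $L(s+1)\le M_0$. So suppose that it does. Then $G(s)=D(s+1)+1$, and $b_s=0$ by (R3). By Table~\ref{tab:cells}, cell $s+1$ is low, and its letter is $+$ or $\circ$ because it is not a rise. If $\theta_{s+1}=1$, then $G(s+1)=G(s)$. If $\theta_{s+1}=0$ and the letter is $+$, then $G(s+2)\ge G(s)$. Both give \eqref{eq:key}, so we may assume that the letter is $\circ$.

Let $J=[l+1,s]$ be the maximal interval of cells $\cl+\cdot$ ending in $s$. We have $b_j=0$ on $J$, so by (R4) the extra row has $+$ throughout $J$. Hence $E+G=\eps-1+G(s)$ on $J$. We distinguish cases according to cell $l$.
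\begin{itemize}
\item If it is empty, then $b_l=0$ and the extra row has $+$ in position $l$. So $E(l)+G(l)=\eps+G(s)$.
\item If it is a fall, then $E(l)+G(l+1)=\eps+G(s)$.
\item Otherwise its lower letter is $\circ$ or $-$. In the first case there is no twist pattern and $J$ is a bridge of $U$. In the second case $J$ is the run of a twist pattern and a bridge of $T$. In both cases $J\in\mathcal B$, and its value is $\eps+G(s)$.
\end{itemize}
This proves \eqref{eq:key}.

\medskip
\noindent\textbf{The function $L$.}
To the left of the changed cells, $\max_{p\le q}E(p)$ increases by $2$ and $G$ decreases by $1$. To the right, the former increases by $1$ and $G$ is unchanged. We find that $L'(q)=L(q)+1$ except possibly at the one place $q$ listed here; for $\mC^*$ there is no exception.
\[
\begin{array}{c|cccccc}
\text{move}&\mA&\mA^*&\mB_-,\ \mB_\circ&\mB^*_+&\mB^*_\circ&\mC\\\hline
q&s&s&s+1&s+1&s+1&s\\
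L'(q)-1-L(q)&\theta_s&-\theta_s&\theta_{s+1}-1&1-\theta_{s+1}&-\theta_{s+1}&1
\end{array}
\]
Suppose that the difference is not zero. For $\mA$ and $\mC$, the larger of $L(q)$ and $L'(q)-1$ is $L'(s)-1=\eps+G(s)$, which is at most $M_0$ by \eqref{eq:key}. For the other moves, the larger number is $\eps+D(q+1)$. This is immediate for $\mB_-$, $\mB_\circ$ and $\mB^*_+$, where $\theta_q=0$. For $\mA^*$ and $\mB_\circ^*$ we have $\theta_q=1$ and $b_q=1$, and it holds because the extra row has $-$ in position $q$ by (R3). Since $\eps+D(q+1)\le L(q+1)=L'(q+1)-1$, we conclude that $\max L\le M'-1$ and $\max L'\le M_0+1$.

\medskip
\noindent\textbf{The bridges.}
Let $k$ be the last position of a member of $\mathcal B$, so that cell $k$ is $\cl+\cdot$ and cell $k+1$ is low. If $k>s$, its value is at most $L(k)$ by \eqref{eq:bridge}. If $k=s$, the move is $\mA$ with $\theta_s=1$ or $\mC$, and the value is $\eps+G(s)=L'(s)-1$. If $k<s$, the member is a bridge of $U$ whose cells and anchor are not changed. It is still a bridge after the move, with its value increased by $1$, unless the move is $\mA^*$ and $k=s-1$. But in that case it would be the run of a twist pattern with $c=\circ$ in $U$, and such a run does not belong to $\mathcal B$. Thus all members of $\mathcal B$ have value at most $M'-1$.

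Conversely, let $k$ be the last position of a new bridge. If $k\ge s'$, its value is at most $L'(k)$ by \eqref{eq:bridge}. If $k<s'$, its cells and anchor are not changed by the move. It is then a bridge of $U$, with value smaller by $1$, unless the move is $\mA$ and $k=s-1$. In the former case it belongs to $\mathcal B$, because the only excluded bridge of $U$ is destroyed by the move. In the latter case its value is
\[
E(s-1)+G(s-1)+2=E(s)+G(s)+2=\eps+G(s)+1,
\]
which is at most $M_0+1$ by \eqref{eq:key}. Therefore $M'=M_0+1$, that is, $\gamma$ is preserved.

\medskip
\noindent\textbf{The maximum of $G$.}
We have $G'(q)=G(q)-1$ for $q<s'$, and $G'(q)=L'(q)-(\eps+1)\le\gamma$ for $q\ge s'$. So $\max G'\le\max(\gamma,\max G-1)$. On the other hand, $\max G'\ge\gamma$ by \eqref{eq:bounds}. Also $G'(q)\ge G(q)-1$ for all $q$, except for $q=s$ in the move $\mA^*$ with $\theta_s=1$, and there $G'(s+1)=D(s+1)=G(s)-1$. Hence $\max G'\ge\max G-1$. \qed

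\section{Proof of Theorem~\ref{thm:trap}}\label{sec:trap}

For a trapezoid and $1\le i\le r$, let $E_i$ be the profile of the rows $i$ and $i+1$, and let $\eps_i=\max E_i$. As row $r+1$ is empty, $E_r=-S_r$. A trapezoid is dominant if and only if all $\eps_i$ vanish. By \eqref{eq:wt} we have $E_i(0)=\wt_{i+1}-\wt_i$, where $\wt_{r+1}=0$.

For $i<r$, the rows $i$ and $i+1$ form a strip. We write $e_i,f_i,e_i^*,f_i^*$ for the operators of Section~\ref{sec:ops} acting on it. The two lowering operators decrease $\wt_i$ by $1$ and increase $\wt_{i+1}$ by $1$.

Next we define operators on the last row. If $s+1>0$ is the first place where $E_r$ is maximal, then position $s$ holds a $+$ that is not preceded by a $-$, and $f_r$ changes it to $-$. If $\eps_r>0$ and $s$ is the last place where $E_r$ is maximal, then position $s$ holds a $-$ that is not followed by a $+$, and $e_r$ changes it to $+$. The bottom of row $r$ is $1010\ldots01$, so by (R1) and (R2) a $+$ that is not a head is preceded by a $-$, and a $-$ that is not a head is followed by a $+$. Hence $e_r$ and $f_r$ only change heads, and they produce trapezoids. \emph{This is the only place where the particular bottom row is needed.} The two operators are mutually inverse, and $f_r$ increases $\eps_r$ by $1$ and decreases $\wt_r$ by $2$.

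For all $i\le r$ we now have the following. The raising operators with index $i$ can be applied exactly $\eps_i$ times. If $\eps_i=0$, the lowering operators with index $i$ can be applied exactly $\wt_i-\wt_{i+1}$ times. An operator with index $i$ does not change $\eps_j$ if $|i-j|\ge2$.

For $i<r$, let $M_i$ be the statistic $M$ of the rows $i,i+1,i+2$, and let $M_i^*$ be the statistic $M$ of their mirror image. By \eqref{eq:bounds},
\begin{equation}\label{eq:Mi}
\eps_i\le M_i\le\eps_i+\eps_{i+1},\qquad \eps_{i+1}\le M_i^*\le\eps_i+\eps_{i+1}.
\end{equation}

\begin{lemma}\label{lem:rules}
The following statements hold whenever the trapezoids in them are defined.
\begin{enumerate}
\item\label{it:inv} The operator $f_{i+1}$ preserves $M_i$ for $i\le r-2$, and $f_i^*$ preserves $M_i^*$ for $i\le r-1$.
\item\label{it:down} If $i\le r-1$ and $\eps_i(T)=0$, then $\eps_{i+1}(f_i^aT)=\max(M_i(T),\eps_{i+1}(T)-a)$.
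\item\label{it:up} If $i\le r-2$ and $\eps_{i+1}(T)=0$, then $\eps_i((f_{i+1}^*)^aT)=\max(M_i^*(T),\eps_i(T)-a)$.
\item\label{it:wall} If $r\ge2$ and $\eps_r(T)=0$, then $M_{r-1}(f_r^aT)=\max(M_{r-1}^*(T),\eps_{r-1}(T)-a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{it:inv} is Proposition~\ref{prop:three}(a) and its mirror image. Parts \eqref{it:down} and \eqref{it:up} follow from Proposition~\ref{prop:three}(b) and its mirror image by induction on $a$; the case $a=0$ holds by \eqref{eq:Mi}.

For \eqref{it:wall}, let $S$ and $\widetilde S$ be the function $S_r$ for $T$ and for $f_r^aT$, respectively, and put $\pi(p)=\max_{q\ge p}(-\widetilde S(q))$. Then $\pi$ decreases weakly from $\pi(0)=a$ to $0$. The map $e_r^a$ changes $-$ to $+$ exactly in the positions $q$ with $\pi(q)>\pi(q+1)$, so $S=\widetilde S+2\pi$. We claim that
\[
\pi(p)=\min\Big(a,\ \min_{q\le p}S(q)\Big).
\]
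Indeed, $S(q)\ge\pi(q)\ge\pi(p)$ for $q\le p$. If $\pi(p)<a$, take the last $q<p$ with $\pi(q)>\pi(q+1)$. Then $-\widetilde S(q+1)=\pi(q+1)=\pi(p)$, and so $S(q+1)=\pi(p)$.

As row $r+1$ is empty, there are no bridges. The operator $f_r$ does not change which positions are occupied, so the profile $E_{r-1}$ of $f_r^aT$ is that of $T$ minus $2\pi$. In terms of the profiles of $T$, we obtain
\[
M_{r-1}(f_r^aT)=\max_p\big(E_{r-1}(p)-\pi(p)\big)=\max\Big(\eps_{r-1}(T)-a,\ \max_{q\le p}\big(E_r(q)+E_{r-1}(p)\big)\Big).
\]
The last term is $M_{r-1}^*(T)$.
\end{proof}

A \emph{sweep} applies the operators
\[
e_1,\ e_2,\ \ldots,\ e_{r-1},\ e_r,\ e_{r-1}^*,\ \ldots,\ e_1^*
\]
in this order, each as often as possible. Let $\alpha_1,\ldots,\alpha_r,\beta_{r-1},\ldots,\beta_1$ be the numbers of applications, and put $\beta_r=\alpha_r$ and $\beta_0=0$. If $H$ is the resulting trapezoid, we define
\begin{equation}\label{eq:lmn}
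\lambda_i=\wt_i(H),\qquad \mu_i=\lambda_i-\beta_i+\beta_{i-1}\quad(1\le i\le r),\qquad \nu_i=\mu_{i+1}+\alpha_i-\alpha_{i+1}\quad(1\le i<r).
\end{equation}

\begin{prop}\label{prop:sweep}
The sweep is a bijection from the trapezoids $T$ with $\eps_2=\cdots=\eps_r=0$ to the triples $(H,\mu,\nu)$, where $H$ is a dominant trapezoid of some shape $\lambda$ with the same top row, and $\mu,\nu$ are integer sequences with
\begin{equation}\label{eq:interlace}
\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots\ge\lambda_r\ge\mu_r\ge0,\qquad
\mu_1\ge\nu_1\ge\mu_2\ge\cdots\ge\nu_{r-1}\ge\mu_r.
\end{equation}
Moreover, $\wt(T)=(2|\mu|-|\lambda|-|\nu|,\nu_1,\ldots,\nu_{r-1})$.
\end{prop}

\begin{proof}
Denote the stages of the sweep by $T=T_0,T_1,\ldots,T_r=V_r,V_{r-1},\ldots,V_1=H$, so that
\begin{equation}\label{eq:stages}
V_{i+1}=(f_i^*)^{\beta_i}V_i\quad(i<r),\qquad T_{i-1}=f_i^{\alpha_i}T_i\quad(i\le r).
\end{equation}
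These relations give
\begin{align*}
\wt(V_i)&=(\mu_1,\ldots,\mu_{i-1},\lambda_i+\beta_{i-1},\lambda_{i+1},\ldots,\lambda_r),\\
\wt(T_i)&=(\mu_1,\ldots,\mu_i,\mu_{i+1}-\alpha_{i+1},\nu_{i+1},\ldots,\nu_{r-1})\qquad(i<r).
\end{align*}
Since $\alpha_r=|\lambda|-|\mu|$ and $\alpha_1-\alpha_r=|\nu|-|\mu|+\mu_1$, the formula for $\wt(T)$ follows. Provided that $\eps_i(V_i)=0$ and $\eps_i(T_i)=0$, the lowering steps in \eqref{eq:stages} are possible if and only if $\mu_i\ge\lambda_{i+1}$ and $\mu_i\ge\nu_i$, where $\lambda_{r+1}=0$. The other inequalities in \eqref{eq:interlace} are equivalent to
\begin{equation}\label{eq:chain}
\alpha_1\ge\cdots\ge\alpha_r=\beta_r\ge\beta_{r-1}\ge\cdots\ge\beta_1\ge0.
\end{equation}
We will also use that, because operators do not affect $\eps_j$ for distant $j$,
\begin{equation}\label{eq:far}
\eps_{i+1}(T)=\eps_{i+1}(T_{i-1}),\qquad \eps_i(T_{i+1})=\eps_i(V_{i+2}),\qquad \eps_{i+1}(V_i)=\eps_{i+1}(H),
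\end{equation}
for $i\le r-1$ in the outer equations and $i\le r-2$ in the middle one.

Suppose that $\eps_2(T)=\cdots=\eps_r(T)=0$, and let $i\le r-1$. By \eqref{eq:far} and Lemma~\ref{lem:rules}\eqref{it:down}, we have $M_i(T_i)=0$ and $\alpha_{i+1}=\eps_{i+1}(T_i)\le\alpha_i$. If $i\le r-2$, then $M_i(T_{i+1})=0$ by part \eqref{it:inv}. Hence $\eps_i(V_{i+2})=0$ by \eqref{eq:Mi} and \eqref{eq:far}, and part \eqref{it:up} gives
\[
M_i^*(V_{i+1})=0,\qquad \beta_i=\eps_i(V_{i+1})\le\beta_{i+1}.
\]
For $i=r-1$, the same conclusion follows from part \eqref{it:wall}. By part \eqref{it:inv} we get $M_i^*(V_i)=0$, and so $\eps_{i+1}(H)=0$. As $\eps_1(H)=0$ by construction, $H$ is dominant, and \eqref{eq:chain} holds. Thus the sweep takes values in the stated set. It is injective by \eqref{eq:stages}.

Conversely, let $(H,\mu,\nu)$ be given. Define the $\alpha_i$ and $\beta_i$ by \eqref{eq:lmn}, and define the stages successively by \eqref{eq:stages}. We show that $\eps_i(V_i)=0$ and $\eps_i(T_i)=0$ at each stage. Then every lowering step is possible, and the sweep of $T_0$ retraces these steps.

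Suppose that $\eps_j(V_i)=0$ for all $j\ge i$, which is true for $i=1$. If $i<r$, then $M_i^*(V_i)=0$ by \eqref{eq:Mi}. Hence $M_i^*(V_{i+1})=0$, and $\eps_j(V_{i+1})=0$ for all $j\ge i+1$. So all $V_i$ are defined, and $\eps_r(T_r)=0$. Since $\eps_i(V_{i+1})=\beta_i\le\beta_{i+1}$, parts \eqref{it:up} and \eqref{it:wall} give $\eps_i(V_{i+2})=0$ for $i\le r-2$, and $M_{r-1}(T_{r-1})=0$ if $r\ge2$.

We now show $M_i(T_i)=0$ by downward induction on $i\le r-1$; by \eqref{eq:Mi} this implies $\eps_i(T_i)=0$. If $M_{i+1}(T_{i+1})=0$, then $\eps_{i+1}(T_{i+1})=0$, and $\eps_i(T_{i+1})=0$ by \eqref{eq:far}. Hence $M_i(T_{i+1})=0$, and $M_i(T_i)=0$ by part \eqref{it:inv}. Finally, part \eqref{it:down} and \eqref{eq:far} give $\eps_{i+1}(T_0)=\max(0,\alpha_{i+1}-\alpha_i)=0$ for $1\le i\le r-1$.
\end{proof}

\subsection*{The algorithm}
Let $T$ be a trapezoid. Its rows $m,\ldots,r$ form a trapezoid whose top row is row $m-1$ of $T$, and the numbers $\wt_m,\ldots,\wt_r$ are the same for both. For $m=r,r-1,\ldots,1$ in turn, perform the sweep on the rows $m,\ldots,r$ of the current trapezoid. Let $\lambda^{(m)}$ and $\mu^{(m)}$ be the sequences $\lambda$ and $\mu$ of this sweep, and let $H$ be the final trapezoid.

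By Proposition~\ref{prop:sweep}, each sweep establishes the hypothesis for the next one, and the sequence $\nu$ of sweep $m$ is $\lambda^{(m+1)}$, where $\lambda^{(r+1)}=\emptyset$. We thus obtain a bijection between trapezoids $T$ and pairs consisting of a dominant trapezoid $H$ and a chain
\[
\lambda(H)=\lambda^{(1)}\supseteq\mu^{(1)}\supseteq\lambda^{(2)}\supseteq\cdots\supseteq\lambda^{(r)}\supseteq\mu^{(r)}\supseteq\emptyset
\]
of partitions that differ by horizontal strips, where $\lambda^{(m)}$ and $\mu^{(m)}$ have at most $r-m+1$ parts. Row $m$ is not changed before sweep $m$, so $\wt_m(T)=2|\mu^{(m)}|-|\lambda^{(m)}|-|\lambda^{(m+1)}|$.

To match the convention for $W(P)$, we apply the Bender--Knuth involution. For $\lambda,\mu,\nu$ as in \eqref{eq:interlace}, put
\[
\widehat\mu_i=\min(\lambda_i,\nu_{i-1})+\max(\lambda_{i+1},\nu_i)-\mu_i,
\]
with $\nu_0=\infty$ and the other missing parts equal to $0$. This reflects $\mu_i$ in the interval allowed by \eqref{eq:interlace}, and $|\widehat\mu|=|\lambda|+|\nu|-|\mu|$. Let $P$ be the filling with $2m-1$ in the cells of $\lambda^{(m)}/\widehat\mu^{(m)}$ and $2m$ in the cells of $\widehat\mu^{(m)}/\lambda^{(m+1)}$. The bounds on the numbers of parts are exactly the bounds on the entries in the definition of $\mathcal P_r$. So $T\mapsto(P,H)$ is a bijection onto the pairs in Theorem~\ref{thm:trap}, and
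\[
\wt_m(T)=(\#\text{ of }2m-1\text{ in }P)-(\#\text{ of }2m\text{ in }P).
\]

This is the asserted identity for the exponents of the $X_m$. All operators preserve the number of $\circ$'s, so $T$ and $H$ have the same number of double arrows and the same value of $\#\nearrow+\#\nwarrow$. By \eqref{eq:weight}, the difference between $\sum_m\wt_m$ and $\#\nearrow-\#\nwarrow$ depends only on $n$ and $\kappa$. If $P$ has $k$ even entries, then $\sum_m\wt_m(T)=|\lambda|-2k$. Hence $T$ has $k$ fewer arrows $\nearrow$ and $k$ more arrows $\nwarrow$ than $H$, which is the asserted identity for $u$ and $v$. This completes the proof of Theorem~\ref{thm:trap}. \qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:two}}\label{sec:triangle}

Let $r=n$. It remains to determine the dominant triangles.

\begin{lemma}\label{lem:dominant}
A triangle is dominant if and only if the following conditions hold.
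\begin{enumerate}
\item[(i)] No first entry of a row carries $\nwarrow$. Every other entry either equals its $\nwarrow$-neighbor and carries $\nearrow$, or exceeds it by $1$ and carries $\dbl$.
\item[(ii)] $S_1(0)>S_2(0)>\cdots>S_n(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a dominant triangle, (ii) holds and $S_1\ge S_2\ge\cdots\ge S_n\ge0$. We show by induction on $i$ that $S_i(j)=0$ for $j>m_{i,1}$. This is clear for $i=1$. For $i>1$, the induction hypothesis gives $S_i(j)=0$ for $j>m_{i-1,1}$, and row $i$ is empty in the positions $m_{i,1}+1,\ldots,m_{i-1,1}$. Thus all letters after position $m_{i,1}$ in row $i$ are $\circ$. The letter in position $m_{i,1}$ is not $-$, because $S_i\ge0$. This is (i).

Conversely, (i) gives $S_i(j)=\max(S_i(0)-j,0)$ and $m_{i,1}\le S_i(0)$. With (ii), we get $S_i\ge S_{i+1}$, with strict inequality for $j\le m_{i+1,1}$. Suppose that row $i+1$ is occupied in a position $j>m_{i+1,1}$. By (i), $j-1$ is an entry of row $i$. As row $i$ contains no $-$, it is empty in position $j$ by (R2). So the triangle is dominant.
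\end{proof}

Let $H$ satisfy (i). Its $k$-th $\searrow$-diagonal consists of the entries $m_{k+j-1,j}$ with $1\le j\le n-k+1$. Let row $k$ of $Q$ list, in decreasing order, those $j$ for which this entry carries $\nearrow$, and let $q_k(j)$ be the number of entries greater than $j$ in this row. The diagonal ends with $2(n-k)$, so (i) gives
\[
m_{k+j-1,j}=n-k-1+j+q_k(j),\qquad S_k(0)=n-k+q_k(0).
\]
In particular, $Q$ determines $H$, and row $k$ of $Q$ has length $\wt_k(H)$.

Conversely, arbitrary subsets of $\{1,\ldots,n-k+1\}$, for $1\le k\le n$, define a decorated array with property (i) in this way. Since all its decorations point to the right, it is an arrowed monotone triangle if and only if $m_{i,j}<m_{i-1,j}$ for all $j<i$. This means that $q_k(j)\le q_{k-1}(j)$ for $j\ge1$, while condition (ii) is the same inequality for $j=0$. Together they say that $Q$ has partition shape and weakly decreasing columns. Hence $H\mapsto Q$ is a shape-preserving bijection from dominant triangles to $\mathcal Q_n$.

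A dominant triangle of shape $\lambda$ has $|\lambda|$ arrows $\nearrow$ and no arrow $\nwarrow$, so
\[
W(H)=w^{\binom{n+1}{2}-|\lambda|}\prod_{i=1}^nX_i^{n-1}(uX_i)^{\lambda_i}.
\]
Together with Theorem~\ref{thm:trap}, this gives the bijection and the weight in Theorem~\ref{thm:main}. The $n$ sweeps contain $1+3+\cdots+(2n-1)=n^2$ operators, and each is applied at most $2n-1$ times. This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
For the triangle in \eqref{eq:example}, the algorithm runs as follows:
\begin{align*}
&\arr{+&+&-&\cdot&\cdot}{+&-&\cdot&\circ&\cdot}{-&\cdot&+&\cdot&-}
\xrightarrow{e_3}
\arr{+&+&-&\cdot&\cdot}{+&-&\cdot&\circ&\cdot}{-&\cdot&+&\cdot&+}
\xrightarrow{e_2^3}
\arr{+&+&-&\cdot&\cdot}{+&+&\cdot&+&\circ}{-&\cdot&-&\cdot&\cdot}
\xrightarrow{e_3^2}
\arr{+&+&-&\cdot&\cdot}{+&+&\cdot&+&\circ}{+&\cdot&+&\cdot&\cdot}\\
&\quad\xrightarrow{e_1^3}
\arr{+&+&+&+&\cdot}{+&\circ&\cdot&\cdot&-}{+&\cdot&+&\cdot&\cdot}
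\xrightarrow{e_2^3}
\arr{+&+&+&+&\cdot}{+&+&+&\cdot&\cdot}{\circ&\cdot&\cdot&\cdot&-}
\xrightarrow{e_3}
\arr{+&+&+&+&\cdot}{+&+&+&\cdot&\cdot}{\circ&\cdot&\cdot&\cdot&+}\\
&\quad\xrightarrow{e_2^*}
\arr{+&+&+&+&\cdot}{+&+&+&\cdot&+}{\circ&\cdot&\cdot&\cdot&\cdot}
\xrightarrow{e_1^*}
\arr{+&+&+&+&+}{+&+&+&\cdot&\cdot}{\circ&\cdot&\cdot&\cdot&\cdot}.
\end{align*}
The first line contains the sweeps $m=3$ and $m=2$, and the third application of $e_1$ involves a twist. The three sweeps give $(\lambda,\mu)=((1),(0))$, $((2,2),(2,0))$ and $((3,2,0),(2,2,0))$. Hence $\widehat\mu$ is $(1)$, $(2,1)$ and $(3,2,0)$, respectively, which yields $P$. The final triangle has its only double arrow on $m_{3,1}$, which yields $Q$.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The $j$-th $\nearrow$-diagonal of $H$ has $n+1-j$ entries, and those with a single arrow correspond to the entries $j$ of $Q$. So the first equality follows from Theorem~\ref{thm:main}.

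For the second, consider lattice paths with steps $(1,0)$ and $(1,1)$, where a step $(1,1)$ ending at abscissa $j$ has weight $w_j$. The generating function of the paths from $(0,m)$ to $(j,2j)$ is the coefficient of $x^m$ in $\prod_{k=1}^jx(x+w_k)$. Associate with row $k$ of $Q$ the path through the points $(j,n-k+1+j+q_k(j))$ for $0\le j\le n-k+1$. This is a weight-preserving bijection from the $Q\in\mathcal Q_n$ of shape $\lambda$ to the families of nonintersecting paths from the points $(0,\lambda_k+n-k+1)$ to the points $(j,2j)$, $1\le j\le n$. A path ending in $(j',2j')$ passes above $(j,2j)$ for $j<j'$, so only one matching of the end points occurs. By the Cauchy--Binet formula and the Lindstr\"om--Gessel--Viennot lemma \cite{GV85}, the numerator in the corollary is therefore
\[
\sum_{Q\in\mathcal Q_n}\ \prod_{j=1}^nw_j^{\,n+1-j-\#\text{ of }j\text{ in }Q}\ \det_{1\le i,j\le n}\left(x_i^{\lambda_{n+1-j}+j}-\bar x_i^{\lambda_{n+1-j}+j}\right),
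\]
where $\lambda$ is the shape of $Q$. By Weyl's character formula and King's tableau formula \cite{Kin76}, the last determinant equals $\spc_\lambda\cdot\det_{1\le i,j\le n}(x_i^j-\bar x_i^j)$.
\end{proof}

\begin{thebibliography}{BBO05}

\bibitem[AF22]{AF22}
F.~Aigner and I.~Fischer, \emph{Alternating sign matrices and totally symmetric plane partitions}, arXiv:2201.13142.

\bibitem[BBO05]{BBO05}
P.~Biane, P.~Bougerol and N.~O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. \textbf{130} (2005), 127--167.

\bibitem[Buc02]{Buc02}
A.~S.~Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem[CP21]{CP21}
M.~Chan and N.~Pflueger, \emph{Combinatorial relations on skew Schur and skew stable Grothendieck polynomials}, Algebr. Comb. \textbf{4} (2021), 175--188.

\bibitem[FH22]{FH22}
I.~Fischer and H.~H\"ongesberg, \emph{Alternating sign matrices with reflective symmetry and plane partitions: $n+3$ pairs of equivalent statistics and a Cauchy-type identity}, arXiv:2207.04469.

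\bibitem[FK20]{FK20}
I.~Fischer and M.~Konvalinka, \emph{The mysterious story of square ice, piles of cubes, and bijections}, Proc. Natl. Acad. Sci. USA \textbf{117} (2020), 23460--23466.

\bibitem[FS23]{FS23}
I.~Fischer and F.~Schreier-Aigner, \emph{The relation between alternating sign matrices and descending plane partitions: $n+3$ pairs of equivalent statistics}, Adv. Math. \textbf{413} (2023), 108831.

\bibitem[GV85]{GV85}
I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem[Gre74]{Gre74}
C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974), 254--265.

\bibitem[HK07]{HK07}
A.~M.~Hamel and R.~C.~King, \emph{Bijective proofs of shifted tableau and alternating sign matrix identities}, J. Algebraic Combin. \textbf{25} (2007), 417--458.

\bibitem[JNS26]{JNS26}
L.~Johnston, E.~Nguyen and A.~Schilling, \emph{Uncrowding the 5-vertex model: RSK and crystal structures}, arXiv:2606.02972.

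\bibitem[Kin76]{Kin76}
R.~C.~King, \emph{Weight multiplicities for the classical groups}, in: Group Theoretical Methods in Physics, Lecture Notes in Phys. \textbf{50}, Springer, 1976, 490--499.

\bibitem[LS81]{LS81}
A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Le mono\"\i de plaxique}, in: Noncommutative Structures in Algebra and Geometric Combinatorics, CNR, Rome, 1981, 129--156.

\bibitem[Len00]{Len00}
C.~Lenart, \emph{Combinatorial aspects of the $K$-theory of Grassmannians}, Ann. Comb. \textbf{4} (2000), 67--82.

\bibitem[Lit98]{Lit98}
P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998), 145--179.

\bibitem[MPS21]{MPS21}
C.~Monical, O.~Pechenik and T.~Scrimshaw, \emph{Crystal structures for symmetric Grothendieck polynomials}, Transform. Groups \textbf{26} (2021), 1025--1075.

\bibitem[Sch26]{Sch26}
M.~J.~Schlosser, \emph{A local bijection between alternating sign matrices and descending plane partitions and a Striker--Fulmek-type $q$-statistic}, arXiv:2606.13653.

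\bibitem[Shi26]{Shi26}
T.~Shimazaki, \emph{Crystal operators and a sign-reversing involution on semistandard set-valued tableaux of skew shape}, arXiv:2609.11233.

\end{thebibliography}

\end{document}
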